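\documentclass[onecolumn]{IEEEtran}
\usepackage{mathtools,amssymb,amsthm,booktabs}
\allowdisplaybreaks
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand\E{\mathbb E}
\newcommand\Prob{\mathbb P}
\DeclareMathOperator\BSC{BSC}

\begin{document}
\title{Sub-4.3 Scaling Exponent of Polar Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At a fixed error probability, a polar code of length $N$ falls short of
capacity by about $N^{-1/\mu}$, where $\mu$ is the scaling exponent. For
Ar\i kan's kernel over binary memoryless symmetric channels, the best upper
bound known to us is $\mu\le4.63$, due to Wang, Lin, Vardy, and Gabrys. We
prove $\mu\le4.28$. The proof follows two channel parameters at once, the
Bhattacharyya parameter and the $\chi^2$-information, and uses an eigenfunction
given in closed form.
\end{abstract}

\section{Introduction}

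\IEEEPARstart{P}{olar} codes reach the capacity of every binary memoryless
symmetric (BMS) channel with quasi-linear encoding and decoding \cite{Arikan09}.
How long the code must be is a separate question, usually asked in one of two
ways. If the rate is fixed, the error probability decays roughly like
$2^{-\sqrt N}$ in the block length $N$ \cite{AT09}. If the error probability is
fixed, the gap to capacity decays like a power $N^{-1/\mu}$. The
\emph{scaling exponent} $\mu$ has not been determined.

The estimates so far are these. Korada, Montanari, Telatar, and Urbanke
\cite{KMTU10} found empirically that $\mu\approx3.63$ over binary erasure
channels (BECs) and $\mu\approx4$ over Gaussian channels. Over binary symmetric
channels (BSCs), $\mu\approx4.2$ has been conjectured; see \cite{MHCG21}. For
general BMS channels, Hassani, Alishahi, and Urbanke \cite{HAU14} proved
$3.579\le\mu\le6$. Goldin and Burshtein \cite{GB14} obtained $\mu\le5.702$.
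Mondelli, Hassani, and Urbanke \cite{MHU16} obtained $\mu\le4.714$. Wang, Lin,
Vardy, and Gabrys \cite{WLVG23} obtained $\mu\le4.63$, and computed that their
method stops at about $4.611$.

This paper proves $\mu\le4.28$ for all BMS channels. We pair the Bhattacharyya
parameter $Z$, which is squared by parallel combination, with the
$\chi^2$-information $Q$, which is squared by serial combination. Under the
opposite combination, each parameter follows the BEC recursion minus a
nonnegative \emph{defect}. Our main new inequality says that the two defects
cannot both be small unless $Z+Q$ is close to $1$, its value on BECs. As a
result, a function of the product $ZQ$ contracts quickly on every channel. No
power iteration is involved, and all the numerical data the proof needs are
printed below.

Several ingredients come from earlier work. The eigenfunction method is that of
\cite{KMTU10,HAU14,GB14,MHU16}, and our passage from an eigenvalue to a code
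follows \cite{MHU16}. Moment expansions of channel parameters are standard
\cite[Chapter~4]{RU08}. Jiang, Ashikhmin, Koetter, and Singer \cite{JAKS08} used
them to study information combining under an additional constraint on $Q$.
Separate parameters for the reliable and the noisy end appear, for example, in
\cite{ST19}. A two-parameter analysis of the scaling exponent was carried out
for quaternary erasure channels in \cite{DGGLW22}.

Section~\ref{sec:pre} fixes notation. Section~\ref{sec:old} recalls the old
proofs and where they lose. Section~\ref{sec:defect} bounds the defects.
Section~\ref{sec:eigen} shows that the new eigenfunction contracts.
Section~\ref{sec:main} deduces $\mu\le4.28$.

\section{Preliminary}\label{sec:pre}

\subsection{Channel decomposition and channel parameters}

A BMS channel $W$ is equivalent to one that draws a random $p\in[0,1/2]$,
reveals it, and then acts as $\BSC(p)$ \cite[Chapter~4]{RU08}. We describe $W$
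by the random variable $T\coloneqq(1-2p)^2\in[0,1]$, whose law need not be
discrete. The \emph{Bhattacharyya parameter} and the
\emph{$\chi^2$-information} of $W$ are
\[ Z(W)\coloneqq\E\sqrt{1-T},\qquad Q(W)\coloneqq\E T. \]
Jensen's inequality and $1-T\le\sqrt{1-T}$ give
\begin{equation}\label{eq:range}
 1-Z(W)\le Q(W)\le1-Z(W)^2.
\end{equation}
Call $W$ \emph{nontrivial} if $0<Z(W)<1$. Then $0<Q(W)<1$ as well.

\subsection{Channel synthesis}

Write $\bar p\coloneqq1-p$ and $p\star p'\coloneqq p\bar p'+\bar pp'$. The
serial combination of $\BSC(p)$ and $\BSC(p')$ is $\BSC(p\star p')$. Their
parallel combination is $\BSC(p\bar p'/(p\star p'))$ with probability
$p\star p'$, and $\BSC(pp'/(1-p\star p'))$ otherwise. Let $W^-$ and $W^+$ be the
serial and the parallel combination of two independent copies of $W$. Let $T'$
be an independent copy of $T$. Since $1-2(p\star p')=(1-2p)(1-2p')$, substitution
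gives
\begin{equation}\label{eq:synth}
\begin{aligned}
 Z(W^+)&=Z(W)^2, & 1-Q(W^+)&=\E\,\frac{(1-T)(1-T')}{1-TT'},\\
 Q(W^-)&=Q(W)^2, & Z(W^-)&=\E\sqrt{1-TT'}.
\end{aligned}
\end{equation}
The fraction is read as $0$ when $T=T'=1$. We also use the known bounds
(\cite[Proposition~5]{Arikan09} and \cite[Exercise~4.62]{RU08})
\begin{equation}\label{eq:classic}
 z\sqrt{2-z^2}\le Z(W^-)\le2z-z^2,\qquad z=Z(W).
\end{equation}

\subsection{Polar codes and the scaling exponent}

Put $W_0\coloneqq W$, and let $W_{n+1}$ be $W_n^-$ or $W_n^+$ according to a fair
coin. The $2^n$ outcomes of $W_n$ are the synthetic channels at block length
$N=2^n$. Let $I$ denote capacity. We need three facts from \cite{Arikan09}:
\begin{itemize}
\item $I(W^-)+I(W^+)=2I(W)$, so $\E I(W_n)=I(W)$;
\item $I(W)^2+Z(W)^2\le1$;
\item under successive cancellation decoding, the block error probability is at
 most the sum of $Z$ over the synthetic channels that carry information.
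\end{itemize}
The statement $\mu\le m$ means the following. For every target error probability
there is a constant $C$ such that, for every BMS channel $W$ and every $N=2^n$,
some polar code of length $N$ meets the target at rate at least
$I(W)-CN^{-1/m}$.

\section{Old Proofs of $\mu\le4.714$ and $\mu\le4.63$}\label{sec:old}

\subsection{Eigenfunctions of one parameter}

In \cite{MHU16}, a channel receives the score $h(Z(W))$, where $h$ vanishes at
$0$ and $1$ and is positive in between. If the average score of $W^-$ and $W^+$
is always at most $\lambda$ times the score of $W$, then $\mu\le m$ for every
$m>2$ with $\lambda<2^{-1/m}$. As is customary, we call such a score an
\emph{eigenfunction} and $\lambda$ an \emph{eigenvalue}, although only an
inequality is required. Allowing $Z(W^-)$ to take any value in
\eqref{eq:classic} leads to $4.714$. The improvement in \cite{WLVG23} raises the
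lower bound in \eqref{eq:classic} for channels that are themselves parallel
combinations.

\subsection{Road map}

Where $h$ increases, the worst case in \eqref{eq:classic} is a BEC. Where $h$
decreases, it is a BSC. A score that sees only $Z$ must be ready for both at every
step. The pair $(Z,Q)$ tells them apart, because BECs attain the left bound in
\eqref{eq:range} and BSCs attain the right one.

Our score is an increasing function of $ZQ$. It vanishes on both trivial
channels, and it calls only for \emph{upper} bounds on $Z(W^-)$ and $Q(W^+)$.
The next section supplies them.

\section{Defects of the Channel Transformation}\label{sec:defect}

Throughout this section $W$ is nontrivial, and
\[ z\coloneqq Z(W),\qquad q\coloneqq Q(W),\qquad \Delta\coloneqq z+q-1\ge0. \]

\subsection{Moment expansions}

For $k\ge0$ let $q_k\coloneqq\E T^k$ and $b_k\coloneqq\binom{2k}k4^{-k}$. For
$k\ge1$ let $c_k\coloneqq b_{k-1}-b_k=b_k/(2k-1)$. Then
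\[ 1-\sqrt{1-t}=\sum_{k\ge1}c_kt^k\quad(0\le t\le1),\qquad
 \sum_{k\ge1}c_k=1,\qquad \sum_{k\ge1}c_kq_k=1-z. \]
Define the two \emph{defects}
\[ V\coloneqq\sum_{k\ge1}c_k\bigl(q_k-(1-z)\bigr)^2,\qquad
 J\coloneqq\sum_{k\ge1}(q_k-q_{k+1})^2. \]
Thus $V$ is the variance of the moment sequence under the weights $c_k$, and $J$
is the sum of its squared jumps.

\begin{lem}\label{lem:exact}
$Z(W^-)=2z-z^2-V$ and $Q(W^+)=2q-q^2-J$.
\end{lem}

\begin{proof}
By \eqref{eq:synth} and independence,
$1-Z(W^-)=\sum_{k\ge1}c_kq_k^2=(1-z)^2+V$. Expanding $1/(1-TT')$ as a geometric
series gives
\[ 1-Q(W^+)=\sum_{k\ge0}\bigl(\E[(1-T)T^k]\bigr)^2=(1-q)^2+J.\qedhere \]
\end{proof}

\subsection{A trade-off between the defects}

The first moment $q_1$ exceeds the weighted mean $1-z$ by $\Delta$. If the
sequence stays away from its mean, $V$ is large. If it drops to its mean quickly,
$J$ is large. The following theorem makes this quantitative.

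\begin{thm}\label{thm:trade}
$V+J\ge2.6\,\Delta^2$ and $V+0.4\,J\ge1.84\,\Delta^2$.
\end{thm}

\begin{proof}
Let $\theta\in\{1,0.4\}$. Suppose that positive numbers $R_k\to\infty$ satisfy
$R_1>2$ and
\begin{equation}\label{eq:ladder}
 R_{k-1}\ge\frac1\theta+\frac1{c_k+1/R_k}\qquad(k\ge2).
\end{equation}
For a bounded real sequence $(v_k)$, apply Cauchy--Schwarz to
$v_{k-1}=(v_{k-1}-v_k)+v_k$. By \eqref{eq:ladder},
\[ \frac{v_{k-1}^2}{R_{k-1}}\le
 \theta(v_{k-1}-v_k)^2+c_kv_k^2+\frac{v_k^2}{R_k}. \]
Sum over $k\ge2$ and add $c_1v_1^2=v_1^2/2$ to both sides:
\[ \Bigl(\frac12+\frac1{R_1}\Bigr)v_1^2\le
 \theta\sum_{k\ge1}(v_k-v_{k+1})^2+\sum_{k\ge1}c_kv_k^2. \]
Put $\kappa\coloneqq(R_1+2)/(R_1-2)$, so that $1/2+1/R_1=\kappa/(\kappa+1)$. Take
$v_k\coloneqq q_k-(1-z)+\kappa\Delta$. The left side becomes
$\kappa(\kappa+1)\Delta^2$ and the right side becomes
$\theta J+V+\kappa^2\Delta^2$. Hence $V+\theta J\ge\kappa\Delta^2$.

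It remains to choose the $R_k$. For $k\ge14$ take $R_k\coloneqq(k+7)/\theta$. For
$k\ge15$, condition \eqref{eq:ladder} then reads $c_k(k+5)(k+7)\ge2\theta$. Since
$c_{k+1}/c_k=(2k-1)/(2k+2)$, the left side increases from $k$ to $k+1$ exactly
when $k^2-12k-118>0$. Its minimum is therefore $624\,c_{19}>2.16$, which
suffices. For $k\le14$ take $R_k$ from Table~\ref{tab:ladder}. Each entry after
the first is the right side of \eqref{eq:ladder}, evaluated at the preceding
entry and rounded up. The values $R_1=4.50$ and $R_1=6.76$ give $\kappa=2.6$ and
$\kappa>1.84$.
\end{proof}

\begin{table}[ht]
\caption{Solutions $R_k$ of \eqref{eq:ladder}.}\label{tab:ladder}
\centering\setlength\tabcolsep{4pt}
\begin{tabular}{l*{14}{r}}
\toprule
$k$&14&13&12&11&10&9&8&7&6&5&4&3&2&1\\
\midrule
$\theta=1$&21&19.82&18.66&17.51&16.36&15.21&14.05&12.87&11.66&10.41&9.11&7.72&6.21&4.50\\
$\theta=0.4$&52.5&43.18&36.57&31.61&27.73&24.56&21.87&19.51&17.35&15.30&13.29&11.25&9.11&6.76\\
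\bottomrule
\end{tabular}
\end{table}

\subsection{Each defect alone}

For reliable channels $V$ matters much more than $J$, and for noisy channels the
reverse is true. So we also need a bound on each defect separately.

\begin{lem}\label{lem:V}
$V\ge2.25\,\Delta^2-0.42\,z\Delta$.
\end{lem}

\begin{proof}
Let $X\coloneqq\sqrt{1-T}$, $t\coloneqq\Delta/z$, and $r\coloneqq1-t$. Then
$\E X=z$, $\E X^2=zr$, and $z\le r\le1$. With
$f(a,b)\coloneqq\sqrt{a^2+b^2-a^2b^2}$ and an independent copy $X'$, we have
$Z(W^-)=\E f(X,X')$.

Fix $b\in(0,1]$. The derivative $\partial_1f(a,b)$ is concave in $a$, because
$\partial_1^2f=b^2(1-b^2)/f^3$ is nonincreasing in $a$. Hence
\[ \varphi(a)\coloneqq\int_0^1\partial_1f(sa,b)\,ds \]
is concave, and $f(a,b)=b+a\varphi(a)$. Apply Jensen's inequality under the
probability measure with density $X/z$, under which $X$ has mean $r$:
\[ \E f(X,b)\le b+z\varphi(r)=\Bigl(1-\frac zr\Bigr)f(0,b)+\frac zr f(r,b). \]
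For $b=0$ the two outer expressions are equal. So $\E f(X,X')$ does not decrease
when $X$, and then $X'$, is replaced by a variable that equals $r$ with
probability $z/r$ and $0$ otherwise. This gives
$Z(W^-)\le2z-z^2(2-\sqrt{2-r^2})/r$. By Lemma~\ref{lem:exact},
\[ \frac V{z^2}\ge\frac{1+t-\sqrt{1+2t-t^2}}{1-t}. \]

Put $\ell\coloneqq(1-t)(2.25t-0.42)$ and note that $\ell<1$. It suffices to show
$\sqrt{1+2t-t^2}\le1+t-t\ell$. After squaring, this follows from
$2t-2(1+t)\ell+t\ell^2\ge0$. Using $\ell^2\ge2\ell/3-1/9$ and then
$3t(t-0.47)^2\ge0$, we get
\[ 2t-2(1+t)\ell+t\ell^2
 \ge0.84-\bigl(4.78-\tfrac{17}9\bigr)t+0.94t^2+3t^3
 \ge0.84-3.554t+3.76t^2. \]
The last quadratic has negative discriminant.
\end{proof}

\begin{lem}\label{lem:J}
$J\ge2.7\,\Delta^2-0.48\,q\Delta$.
\end{lem}

\begin{proof}
If $\Delta\le q/8$, the right side is nonpositive. Assume $\Delta>q/8$. The jumps
$\delta_k\coloneqq q_k-q_{k+1}$ are nonnegative and
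$\sum_{k\ge1}\delta_k\le q$. Also
$\Delta=\sum_{k\ge1}c_k(q_1-q_k)=\sum_{k\ge1}b_k\delta_k$. Since $b_k<1/8$ for
$k\ge21$,
\[ \Delta-\frac q8\le\sum_{k=1}^{20}\Bigl(b_k-\frac18\Bigr)\delta_k. \]
We have $\sum_{k=1}^{20}(b_k-1/8)^2=0.30905\ldots<1/3.235$, so Cauchy--Schwarz
gives $J\ge3.235(\Delta-q/8)^2$. This exceeds the claimed bound by
$0.535\Delta^2-0.32875q\Delta+0.050546875q^2$, which has negative discriminant.
\end{proof}

\section{A Two-Parameter Eigenfunction}\label{sec:eigen}

Define
\[ P(W)\coloneqq Z(W)Q(W),\qquad \Psi(W)\coloneqq P(W)-\tfrac2{13}P(W)^2,\qquad
 \Phi(W)\coloneqq\Psi(W)^{8/11}. \]
We will show that $\Phi$ is an eigenfunction with eigenvalue
\[ \lambda\coloneqq0.80035^{8/11}<0.85047<2^{-1/4.28}. \]
For a nontrivial $W$, keep $z,q,\Delta,V,J$ as above and set
\[ \sigma\coloneqq z+q=1+\Delta,\qquad x\coloneqq\frac{q-z}{q+z}\in(-1,1),\qquad
 u\coloneqq x^2,\qquad y\coloneqq1-x^2. \]
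Then $z=\sigma(1-x)/2$, $q=\sigma(1+x)/2$, and $P\coloneqq P(W)=\sigma^2y/4$.
The plan is to reduce the claim, for each fixed $x$, to a quadratic inequality
in $\Delta$.

\subsection{Removing the fractional power}

Put $M\coloneqq1.6007-0.5177u+0.1031u^2-0.024u^3$ and
\[ G\coloneqq\frac{M\Psi(W)-(1+0.42x)\Psi(W^+)-(1-0.42x)\Psi(W^-)}P. \]

\begin{lem}\label{lem:holder}
If $G\ge0$, then $\Phi(W^+)+\Phi(W^-)\le2\lambda\Phi(W)$.
\end{lem}

\begin{proof}
Let $\omega\coloneqq0.42x$. Since $\binom{8/3}{2i}<0$ for $i\ge2$, the binomial
series gives $(1+\omega)^{8/3}+(1-\omega)^{8/3}\le2(1+\frac{20}9\omega^2)$.
Dividing by $(1-\omega^2)^{8/3}$,
\[ (1+\omega)^{-8/3}+(1-\omega)^{-8/3}\le2m(u)^{-8/3},\qquad
 m(u)\coloneqq(1-0.1764u)(1+0.392u)^{-3/8}. \]
H\"older's inequality with exponents $11/8$ and $11/3$, together with $G\ge0$,
now gives
\[ \Phi(W^+)+\Phi(W^-)\le\bigl(M\Psi(W)\bigr)^{8/11}\bigl(2m(u)^{-8/3}\bigr)^{3/11}
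 =2\Bigl(\frac M{2m(u)}\Bigr)^{8/11}\Phi(W). \]
Finally, $M\le1.6007\,m(u)$ by Lemma~\ref{lem:M} in Appendix~\ref{app:elem}.
\end{proof}

\subsection{A quadratic lower bound}

Define the polynomials
\begin{align*}
 w(x)&\coloneqq(1+0.42x)\bigl(1-y(0.08-0.1x)\bigr)
  =0.92+0.4864x+0.122x^2-0.0664x^3-0.042x^4,\\
 B(x)&\coloneqq w(-x)(1+x)^2
  =0.92+1.3536x+0.0692x^2-0.176x^3+0.2128x^4-0.0176x^5-0.042x^6,\\
 A(x)&\coloneqq w(x)(1-x)^2=B(-x),\\
 F_0&\coloneqq0.0759-0.0662u-0.0076u^2,\\
 F_1&\coloneqq0.8818-0.0145u+0.3406u^2-0.0478u^3,\\
 F_2&\coloneqq0.2236-0.033u.
\end{align*}

\begin{lem}\label{lem:quad}
$G\ge F_0-F_1\Delta+yF_2\Delta^2+\bigl(A(x)J+B(x)V\bigr)/y$.
\end{lem}

\begin{proof}
By \eqref{eq:synth} and Lemma~\ref{lem:exact}, the ratios
$U_\pm\coloneqq P(W^\pm)/P$ are
\[ U_+=2z-P-\frac zqJ=\sigma(1-x)-P-\frac{(1-x)^2}yJ,\qquad
 U_-=2q-P-\frac qzV=\sigma(1+x)-P-\frac{(1+x)^2}yV. \]
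For any real $d$, the AM--GM inequality gives
$ydU_\pm\le\frac2{13}PU_\pm^2+6.5\,yd^2/\sigma^2$. Taking $d=0.08\mp0.1x$,
\[ \frac{\Psi(W^\pm)}P=U_\pm-\tfrac2{13}PU_\pm^2
 \le\bigl(1-y(0.08\mp0.1x)\bigr)U_\pm+\frac{6.5\,y(0.08\mp0.1x)^2}{\sigma^2}. \]
Also $\Psi(W)/P=1-\sigma^2y/26$. Substituting into $G$ yields
\begin{equation}\label{eq:G}
 G\ge M-S_1\sigma+\Bigl(\frac{S_0}4-\frac M{26}\Bigr)y\sigma^2
 -\frac{yS_2}{\sigma^2}+\frac{A(x)J+B(x)V}y,
\end{equation}
where
\begin{align*}
 S_0&\coloneqq w(x)+w(-x)=1.84+0.244u-0.084u^2,\\
 S_1&\coloneqq w(x)(1-x)+w(-x)(1+x)=1.84-0.7288u+0.0488u^2,\\
 S_2&\coloneqq6.5\textstyle\sum_\pm(1\pm0.42x)(0.08\mp0.1x)^2=0.0832+0.04264u.
\end{align*}

We simplify \eqref{eq:G} in two ways. First, $S_0/4-M/26$ is at least
$H\coloneqq0.3984+0.0806u-0.0239u^2$. Indeed, $26$ times the difference is
$0.0009+u(0.0081-0.0277u+0.024u^2)$, and the quadratic has negative discriminant.
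Second, $\sigma^{-2}\le1-1.94\Delta+2.1\Delta^2$ by Lemma~\ref{lem:sigma}. After
these two replacements, the terms of \eqref{eq:G} other than the last form a
quadratic in $\Delta$. For $0\le u\le1$, its coefficients of $1$, $-\Delta$, and
$y\Delta^2$ satisfy
\begin{align*}
 M-S_1+y(H-S_2)&=0.0759-0.06614u-0.00756u^2-0.0001u^3\ge F_0,\\
 S_1-y(2H+1.94S_2)&=0.881792-0.0145136u+0.3405216u^2-0.0478u^3\le F_1,\\
 H-2.1S_2&=0.22368-0.008944u-0.0239u^2\ge F_2.\qedhere
\end{align*}
\end{proof}

\subsection{The eigenvalue}

\begin{thm}\label{thm:eigen}
Every BMS channel $W$ satisfies $\Phi(W^+)+\Phi(W^-)\le2\lambda\Phi(W)$.
\end{thm}

\begin{proof}
If $W$ is trivial, both sides vanish. Otherwise, by Lemma~\ref{lem:holder}, it
suffices to show $G\ge0$.

Put $\xi\coloneqq|x|$, and from now on write $A\coloneqq A(\xi)$ and
$B\coloneqq B(\xi)$. On $[0,1)$ the polynomial $B$ increases, since
$B'\ge1.3536-0.528-0.088-0.252>0$. The polynomial $A$ is positive and decreases
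there, since $w\ge0.92$ and $w'\le0.7304$ give $(\ln A)'<0$. Moreover
$A(0)=B(0)$, $A(0.3)=0.52663\ldots$, and $B(0.3)=1.32920\ldots$. Hence
\begin{equation}\label{eq:ratio}
 0.396\le A/B\le1\quad(0\le\xi\le0.3),\qquad 0<A/B\le0.4\quad(0.3\le\xi<1).
\end{equation}

\emph{Case 1: $0\le x\le0.3$.} The inequality
$V+\theta J\ge1.3(1+\theta)\Delta^2$ holds at $\theta=1$ by
Theorem~\ref{thm:trade}. It holds at $\theta=0.396$ because
$V+0.396J\ge0.99(V+0.4J)\ge1.8216\Delta^2$. Being affine in $\theta$, it holds at
$\theta=A/B$. So $AJ+BV\ge1.3(A+B)\Delta^2$. For $u\le0.09$ we have
$F_0\ge0.0759y$, $F_1\le0.8833$, and
\[ y^2F_2+1.3(A+B)=2.6156-0.30028u+0.84288u^2-0.1422u^3\ge2.588. \]
Lemma~\ref{lem:quad} gives $G\ge0.0759y-0.8833\Delta+2.588\Delta^2/y$. This is
positive because $0.8833^2<4\cdot0.0759\cdot2.588$.

\emph{Case 2: $0.3<x<1$.} Write $AJ+BV=(B-2.5A)V+2.5A(V+0.4J)$. Both weights are
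nonnegative by \eqref{eq:ratio}. Lemma~\ref{lem:V} and Theorem~\ref{thm:trade}
give
\[ A(x)J+B(x)V\ge K\Delta^2-2Lz\Delta,\qquad
 K\coloneqq2.25B-1.025A,\quad L\coloneqq0.21(B-2.5A). \]

\emph{Case 3: $-1<x<0$.} Now $A(x)J+B(x)V=BJ+AV=(B-A)J+A(V+J)$, again with
nonnegative weights. Lemma~\ref{lem:J} and Theorem~\ref{thm:trade} give
\[ A(x)J+B(x)V\ge K\Delta^2-2Lq\Delta,\qquad
 K\coloneqq2.7B-0.1A,\quad L\coloneqq0.24(B-A). \]

We finish Cases 2 and 3 together. The factor $2z$ in Case 2 and the factor $2q$
in Case 3 both equal $(1+\Delta)(1-\xi)$. Substitute $\Delta=y\tau$, where
$\tau\ge0$, into Lemma~\ref{lem:quad}:
\begin{equation}\label{eq:final}
 G\ge F_0-\bigl(yF_1+(1-\xi)L\bigr)\tau+y\bigl(y^2F_2+K-(1-\xi)L\bigr)\tau^2.
\end{equation}
The right side is nonnegative by Lemma~\ref{lem:bern} in
Appendix~\ref{app:bern}.
\end{proof}

\section{New Proof of $\mu\le4.28$}\label{sec:main}

It remains to turn the eigenvalue into a code. We adapt the argument of
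\cite{MHU16}, which is stated there for eigenfunctions of $Z$ alone.

\begin{thm}[Main theorem]
For every $\nu>0$ there is a constant $C$ with the following property. For every
BMS channel $W$ and every $N=2^n$ with $n\ge1$, some polar code of length $N$
with Ar\i kan's kernel has rate at least
\[ I(W)-CN^{-1/4.28} \]
and block error probability at most $N^{-\nu}$ under successive cancellation
decoding. In particular, $\mu\le4.28$.
\end{thm}

\begin{proof}
Since $\lambda<2^{-1/4.28}$, we can fix $\alpha\in(0,1/2]$ with
$2^{(1+\nu)\alpha}\lambda\le2^{-1/4.28}$. All constants below depend only on
$\nu$. Let $g(W)\coloneqq(z(1-z))^\alpha$, where $z=Z(W)$.

By \eqref{eq:classic}, $z\le Z(W^-)\le2z$ and
$1-Z(W^-)\le1-Z(W^-)^2\le(1-z^2)^2$. So for nontrivial $W$,
\[ \frac{g(W^+)+g(W^-)}{2g(W)}\le
 \frac12(2z)^\alpha+\frac12\min\Bigl\{2,\frac{4(1-z)}z\Bigr\}^\alpha. \]
The right side tends to $2^{\alpha-1}<3/4$ as $z\to0$ and as $z\to1$. Choose
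$\eta\in(0,1/2)$ such that it is at most $3/4$ outside $[\eta,1-\eta]$. Inside
that interval, \eqref{eq:range} gives $\Psi(W)\ge\frac{11}{13}\eta(1-\eta)$.
Since $g\le1$, there is a constant $C_1$ such that every BMS channel satisfies
\[ \tfrac12\bigl(g(W^+)+g(W^-)\bigr)\le\tfrac34g(W)+C_1\Phi(W). \]
Theorem~\ref{thm:eigen} and $\Phi\le1$ give $\E\Phi(W_n)\le\lambda^n$. Thus
$\E g(W_{n+1})\le\frac34\E g(W_n)+C_1\lambda^n$. As $\lambda>3/4$, it follows
that $\E g(W_n)\le C_2\lambda^n$.

Put $\varepsilon\coloneqq N^{-1-\nu}<1/2$. By Markov's inequality and the choice
of $\alpha$,
\[ \Prob\{\varepsilon<Z(W_n)<1-\varepsilon\}
 \le(2/\varepsilon)^\alpha C_2\lambda^n\le2C_2N^{-1/4.28}. \]
A channel with $Z\ge1-\varepsilon$ has capacity at most $\sqrt{2\varepsilon}$.
Therefore
\[ I(W)=\E I(W_n)\le
 \Prob\{Z(W_n)\le\varepsilon\}+2C_2N^{-1/4.28}+\sqrt{2/N}. \]
Send information over the synthetic channels with $Z\le\varepsilon$. The rate is
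at least $I(W)-(2C_2+\sqrt2)N^{-1/4.28}$, and the block error probability is at
most $N\varepsilon=N^{-\nu}$.
\end{proof}

\section{Conclusions}

Following $Z$ and $Q$ together lowers the upper bound on the scaling exponent
over BMS channels from $4.63$ to $4.28$. This is within $0.08$ of the value
conjectured for BSCs. The exact exponent remains open.

Our analysis of this particular $\Phi$ is nearly tight. Consider the channel for
which $\sqrt{1-T}$ equals $0.55$ with probability $4/11$ and $0$ otherwise. It has
$(\Phi(W^+)+\Phi(W^-))/(2\Phi(W))\approx0.8498$, so the eigenvalue of $\Phi$
cannot certify $4.25$. A natural next step is an eigenfunction that is not
symmetric in $Z$ and $Q$, since our estimates have the most slack on noisy
channels.

\appendices

\section{Two Elementary Estimates}\label{app:elem}

\begin{lem}\label{lem:M}
$M\le1.6007\,m(u)$ for $0\le u\le1$.
\end{lem}

\begin{proof}
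The sixth derivative of $(1+0.392u)^{-3/8}$ is positive, so the function is at
least its Taylor polynomial of degree five. Rounding the coefficients down,
\[ (1+0.392u)^{-3/8}\ge1-0.147u+0.0396u^2-0.0123u^3+0.0040u^4-0.0014u^5. \]
The last two terms sum to at least $0.0026u^4$. Multiply by $1-0.1764u$ and use
$u^5\le u^4$ once more:
\[ m(u)\ge1-0.3234u+0.0655u^2-0.0193u^3+0.0043u^4. \]
Subtracting $0.0043u^2(u-1/2)^2$ shows $m(u)\ge1-0.3234u+0.0644u^2-0.015u^3$.
This cubic, multiplied by $1.6007$, exceeds $M$ by
$10^{-8}(3362u-1492u^2-1050u^3)\ge0$.
\end{proof}

\begin{lem}\label{lem:sigma}
$(1+\Delta)^{-2}\le1-1.94\Delta+2.1\Delta^2$ for $\Delta\ge0$.
\end{lem}

\begin{proof}
We have
\[ (1+\Delta)^2(1-1.94\Delta+2.1\Delta^2)-1
 =\Delta\,(0.06-0.78\Delta+2.26\Delta^2+2.1\Delta^3). \]
Subtracting $2.1\Delta(\Delta-1/7)^2$ shows that the cubic is at least
$0.06-0.823\Delta+2.86\Delta^2$, which has negative discriminant.
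\end{proof}

\section{Positivity via Bernstein Coefficients}\label{app:bern}

\begin{lem}\label{lem:bern}
For $\tau\ge0$, the right side of \eqref{eq:final} is nonnegative for
$0.3\le\xi\le1$ in Case 2, and for $0\le\xi\le1$ in Case 3.
\end{lem}

\begin{proof}
Expand the right side as $a_0-a_1\tau+a_2\tau^2$. In both cases
$a_0=0.0759-0.0662\xi^2-0.0076\xi^4$. In Case 2,
\begin{align*}
 a_1&=0.592+1.284696\xi-1.912994\xi^2-0.107562\xi^3+0.417428\xi^4\\
 &\qquad+0.054096\xi^5-0.362234\xi^6-0.01323\xi^7+0.0478\xi^8,\\
 a_2&=(1-\xi^2)\bigl(1.6404+3.148344\xi+0.621264\xi^2-0.468838\xi^3\\
 &\qquad+0.487952\xi^4-0.111736\xi^5-0.110616\xi^6\bigr),
\end{align*}
where we have discarded the nonnegative term $0.01323\,\xi^7(1-\xi^2)$ from
$a_2$. In Case 3,
\begin{align*}
 a_1&=0.8818+0.649728\xi-1.546028\xi^2-0.08448\xi^3+0.43958\xi^4\\
 &\qquad-0.008448\xi^5-0.379952\xi^6+0.0478\xi^8,\\
 a_2&=(1-\xi^2)\bigl(2.6156+3.140352\xi+0.349448\xi^2-0.40832\xi^3\\
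 &\qquad+0.7584\xi^4-0.040832\xi^5-0.150648\xi^6\bigr).
\end{align*}
All of these decimals are exact.

Let $a$ be a polynomial of degree at most $8$ and let $[\xi_0,\xi_1]$ be an
interval. If $a(\xi_0+(\xi_1-\xi_0)s)=\sum_i\gamma_is^i$, then
\[ a\bigl(\xi_0+(\xi_1-\xi_0)s\bigr)=\sum_{j=0}^8a^{(j)}\binom8js^j(1-s)^{8-j},
 \qquad a^{(j)}\coloneqq\sum_{i\le j}\gamma_i\binom ji\Big/\binom8i. \]
So at every point of the interval, $a_0-a_1\tau+a_2\tau^2$ is a convex
combination of the nine quadratics $a_0^{(j)}-a_1^{(j)}\tau+a_2^{(j)}\tau^2$.

Table~\ref{tab:bern} lists these coefficients on four intervals that cover the
two cases. There $a_0^{(j)}$ and $a_2^{(j)}$ are rounded down and $a_1^{(j)}$ is
rounded up, which can only lower the quadratics for $\tau\ge0$. Every listed
triple satisfies $a_0>0$ and $a_1^2\le4a_0a_2$. Hence every listed quadratic is
nonnegative, and the lemma follows.
\end{proof}

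\begin{table}[ht]
\caption{Bernstein coefficients of degree $8$.}\label{tab:bern}
\centering
\begin{tabular}{ll*9{r}}
\toprule
&$j$&0&1&2&3&4&5&6&7&8\\
\midrule
Case 2&$a_0$&.06988&.06810&.06602&.06362&.06091&.05785&.05446&.05070&.04657\\
$[0.3,0.65]$&$a_1$&.8056&.8122&.8108&.8017&.7850&.7610&.7295&.6906&.6437\\
&$a_2$&2.394&2.462&2.511&2.539&2.541&2.516&2.461&2.371&2.244\\
\midrule
Case 2&$a_0$&.04657&.04244&.03793&.03304&.02774&.02202&.01585&.00922&.00210\\
$[0.65,1]$&$a_1$&.6437&.5968&.5419&.4787&.4064&.3240&.2301&.1229&0\\
&$a_2$&2.244&2.117&1.953&1.748&1.499&1.202&.855&.455&0\\
\midrule
Case 3&$a_0$&.07590&.07590&.07568&.07526&.07462&.07376&.07269&.07140&.06988\\
$[0,0.3]$&$a_1$&.8818&.9062&.9256&.9400&.9494&.9538&.9534&.9483&.9386\\
&$a_2$&2.615&2.733&2.843&2.945&3.036&3.114&3.179&3.228&3.261\\
\midrule
Case 3&$a_0$&.06988&.06633&.06155&.05549&.04805&.03915&.02863&.01634&.00210\\
$[0.3,1]$&$a_1$&.9386&.9159&.8682&.7969&.7032&.5863&.4404&.2518&0\\
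&$a_2$&3.261&3.337&3.321&3.194&2.936&2.523&1.923&1.096&0\\
\bottomrule
\end{tabular}
\end{table}

\begin{thebibliography}{WLVG23}

\bibitem[Ar\i09]{Arikan09} E.~Ar\i kan, ``Channel polarization: A method for
constructing capacity-achieving codes for symmetric binary-input memoryless
channels,'' \emph{IEEE Trans. Inf. Theory} 55(7), 2009.

\bibitem[AT09]{AT09} E.~Ar\i kan and E.~Telatar, ``On the rate of channel
polarization,'' \emph{Proc. IEEE ISIT}, 2009.

\bibitem[DGG+22]{DGGLW22} I.~Duursma, R.~Gabrys, V.~Guruswami, T.-C. Lin, and
H.-P. Wang, ``Accelerating polarization via alphabet extension,''
\emph{Proc. APPROX/RANDOM}, 2022.

\bibitem[GB14]{GB14} D.~Goldin and D.~Burshtein, ``Improved bounds on the finite
length scaling of polar codes,'' \emph{IEEE Trans. Inf. Theory} 60(11), 2014.
arXiv:1307.5510.

\bibitem[HAU14]{HAU14} S.~H. Hassani, K.~Alishahi, and R.~Urbanke,
``Finite-length scaling for polar codes,'' \emph{IEEE Trans. Inf. Theory} 60(10),
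2014. arXiv:1304.4778.

\bibitem[JAKS08]{JAKS08} Y.~Jiang, A.~Ashikhmin, R.~Koetter, and A.~C. Singer,
``Extremal problems of information combining,'' \emph{IEEE Trans. Inf. Theory}
54(1), 2008.

\bibitem[KMTU10]{KMTU10} S.~B. Korada, A.~Montanari, E.~Telatar, and R.~Urbanke,
``An empirical scaling law for polar codes,'' \emph{Proc. IEEE ISIT}, 2010.

\bibitem[MHCG21]{MHCG21} M.~Mondelli, S.~A. Hashemi, J.~Cioffi, and A.~Goldsmith,
``Sublinear latency for simplified successive cancellation decoding of polar
codes,'' \emph{IEEE Trans. Wireless Commun.} 20(1), 2021. arXiv:1909.04892.

\bibitem[MHU16]{MHU16} M.~Mondelli, S.~H. Hassani, and R.~Urbanke, ``Unified
scaling of polar codes: Error exponent, scaling exponent, moderate deviations,
and error floors,'' \emph{IEEE Trans. Inf. Theory} 62(12), 2016.
arXiv:1501.02444.

\bibitem[RU08]{RU08} T.~Richardson and R.~Urbanke, \emph{Modern Coding Theory},
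Cambridge University Press, 2008.

\bibitem[ST19]{ST19} B.~Shuval and I.~Tal, ``Fast polarization for processes with
memory,'' \emph{IEEE Trans. Inf. Theory} 65(4), 2019. arXiv:1710.02849.

\bibitem[WLVG23]{WLVG23} H.-P. Wang, T.-C. Lin, A.~Vardy, and R.~Gabrys,
``Sub-4.7 scaling exponent of polar codes,'' \emph{IEEE Trans. Inf. Theory}
69(7), 2023. arXiv:2204.11683.

\end{thebibliography}
\end{document}
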